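\documentclass[11pt, preprint, 1p, number, times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On a class of nonlinear forward-backward equations: the neutral modes of a rotating film persist as time-periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lyapunov centre theorem for a class of quasilinear forward-backward parabolic equations on the circle. The class contains the lubrication equation for a viscous film without surface tension inside a rotating cylinder, whose linearisation has real frequencies although it is ill-posed and highly non-self-adjoint. For every subcritical flux and almost every value of the hydrostatic parameter, each neutral mode gives rise to exact time-periodic solutions of the nonlinear equation, for a set of amplitudes of density one at zero.
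\end{abstract}

\maketitle

\section{The nonlinear problem class}\label{sec:1}

This paper concerns the system
\begin{equation}\label{eq:sys}
h_t+q_x=0,\qquad \eps f(x)h_x=G(x,h,q),\qquad x\in\R/2\pi\Z,
\end{equation}
with a parameter $\eps>0$. The coefficient $f$ is odd, $2\pi$-periodic and Lipschitz, and $f(x)\ge c\sin x$ on $(0,\pi)$ for some $c>0$. The function $G$ is even and $2\pi$-periodic in $x$. We fix real numbers $Q$ and $h_-\le h_+$. For $(h,q)$ in a complex neighbourhood of $[h_-,h_+]\times\{Q\}$, we suppose that $G$ is bounded, holomorphic in $(h,q)$, uniformly Lipschitz in $x$, and real for real arguments. Finally, for all $x$ and all $h\in[h_-,h_+]$,
\begin{equation}\label{eq:hyp}
G(x,h_-,Q)\ge0\ge G(x,h_+,Q),\qquad G_h(x,h,Q)<0<G_q(x,h,Q).
\end{equation}
Thus \eqref{eq:sys} is a backward parabolic equation on $(0,\pi)$ and a forward one on $(-\pi,0)$. By a solution we mean a pair for which $h$, $q$, $h_t$, $q_x$ and $fh_x$ are continuous and \eqref{eq:sys} holds everywhere. On $\pi\Z$ the product $fh_x$ is defined by continuity.

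The motivating example is
\begin{equation}\label{eq:film}
h_t+\Big(h-\frac13h^3\cos x+\frac\eps3h^3h_x\sin x\Big)_x=0 .
\end{equation}
It models the thickness of a viscous film inside a rotating horizontal cylinder, with hydrostatic pressure retained and surface tension neglected; compare \cite{BOS,BKO,KLV}. Here $f=\sin x$ and $G=3(q-h)/h^3+\cos x$. The function $3(Q-h)/h^3$ decreases on $0<h<3Q/2$ from $+\infty$ to $-4/(9Q^2)$. Hence \eqref{eq:hyp} holds with suitable $h_\pm>0$ whenever $0<Q<2/3$. This is the whole range of subcritical fluxes in Moffatt's theory \cite{Mof}.

For the linear choice $G=q-h$, the normal modes $h=v(x)e^{i\lambda t}$ satisfy
\[
i\eps(fv')'+iv'=\lambda v .
\]
Benilov, O'Brien and Sazonov \cite{BOS} derived this problem, with $f=\sin x$, for small disturbances of the film. Their asymptotic and numerical work indicated that all the frequencies are real, and yet that some disturbances explode in finite time. Reality was proved by Weir \cite{Weir}, building on Davies \cite{Dav}, and by Boulton, Levitin and Marletta \cite{BLM} for a general class of odd $f$. Chugunova, Karabash and Pyatkov \cite{CKP} showed that the eigenfunctions are complete but do not form a Riesz basis, and that the Cauchy problem is ill-posed in classes of finite smoothness. Boulton, Marletta and Rule \cite{BMR} obtained non-existence and non-basis theorems for general $f$.

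These results leave open whether the real frequencies describe any motion of the nonlinear film. It is not even clear that \eqref{eq:film} has a non-stationary solution near the steady film, and we know of no earlier construction of one. With surface tension the equation becomes parabolic, and Karabash, Lienstromberg and Vel\'azquez \cite{KLV} have found periodic solutions by Hopf bifurcation. For some ill-posed Hamiltonian equations, de la Llave and Sire \cite{LS} have constructed invariant tori when all but finitely many modes are hyperbolic. Neither method applies to \eqref{eq:film}, which has infinitely many neutral modes.

Our aim is to prove that the neutral modes survive the nonlinearity. The system \eqref{eq:sys} has a steady state $h_\eps$ with flux $Q$, whose non-zero frequencies are $\pm\lambda_n$, with modes $v_n$ and $\overline{v_n}$. Theorem \ref{thm:main} shows that \emph{for almost every $\eps>0$ and every $n\ge1$ there are exact time-periodic solutions}
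\[
h(x,t)=h_\eps(x)+a\Re\big(v_n(x)e^{-i\omega t}\big)+O(a^{3/2}),\qquad \omega=\lambda_n+O(a^{1/2}),
\]
\emph{for all amplitudes $a$ in a set of density one at $a=0$.} Neither $\eps$ nor $Q$ has to be small.

Since $\lambda_m$ grows like $m^2$, the differences $k\omega-\lambda_m$ are small divisors. As in the work of Craig and Wayne \cite{CW}, we use Newton's method. For quasilinear equations the linearised operator is usually reduced to constant coefficients by real changes of the space and time variables and by pseudo-differential conjugations; see Iooss, Plotnikov and Toland \cite{IPT} and Baldi \cite{Bal}. Two obstacles prevent this here. First, an oscillation of frequency $k$ changes in size by a factor $e^{c\sqrt k}$ between the singular points $0$ and $\pi$. Second, at a non-stationary state the forward and backward halves of the circle are not mirror images of each other at each instant, so the symmetry which makes the spectrum real is lost. We keep the idea of changing the time variable, but make the change \emph{complex}. Newton's method is then run on curved domains in the complex time plane, which depend on the unknown solution.

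The rest of this section reduces the problem to the interval $[0,\pi]$. Section \ref{sec:2} treats the linearisation at the steady state, Section \ref{sec:3} treats the linearisation at a time-periodic state, and Section \ref{sec:4} contains the main theorem. The estimates at the singular points are proved in two appendices.

Let $\xi=\int_{\pi/2}^x dx'/f(x')$, which maps $(0,\pi)$ onto $\R$. A dot denotes $d/d\xi=f\,d/dx$. Steady states with flux $Q$ satisfy $\eps\dot h=G(x,h,Q)$. By \eqref{eq:hyp} the interval $[h_-,h_+]$ is forward invariant, and solutions in it approach one another at a uniform exponential rate. So exactly one solution $h_\eps$ stays in this interval for all $\xi\in\R$, and it tends to the zeros of $G(0,\cdot,Q)$ and $G(\pi,\cdot,Q)$ at the two ends. We extend it as an even periodic function. By Lemma \ref{lem:relax} and the implicit function theorem, $h_\eps$ and $\dot h_\eps$ are analytic functions of $\eps>0$ with values in $C[0,\pi]$.

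Let $X$ be the space of $u\in C^1[0,\pi]\cap C^2(0,\pi)$ with $fu''\in C[0,\pi]$, normed by $\max(|u|+|u'|+|fu''|)$. Since $1/f$ is not integrable, $fu''$ vanishes at both ends. We look for $\omega>0$ and a real, $2\pi$-periodic, analytic function $t\mapsto u(\cdot,t)\in X$ of small norm such that
\begin{gather}
fu_{xx}-\eps^{-1}\big\{G(x,h_\eps+u_x,Q+\omega u_t)-G(x,h_\eps,Q)\big\}=0,\label{eq:u}\\
u(0,\cdot)\text{ is odd},\qquad u(\pi,t)+u(\pi,-t)\text{ is constant}.\label{eq:bc}
\end{gather}
Given such a $u$, put, for $0\le x\le\pi$,
\begin{equation}\label{eq:rec}
\begin{gathered}
h(x,t)=h_\eps(x)+u_x(x,-\omega t),\qquad q(x,t)=Q+\omega u_t(x,-\omega t),\\
(h,q)(-x,t)=(h,q)(x,-t).
\end{gathered}
\end{equation}
At $x=0$ and $x=\pi$ the function $q$ is even in $t$, by \eqref{eq:bc}. So is $h$, because at these points $G=0$ determines $h$ in terms of $q$. The two halves therefore fit together, and \eqref{eq:rec} is a solution of \eqref{eq:sys} on the circle.

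Linearising \eqref{eq:u} in $u$ leads to
\begin{equation}\label{eq:lin}
fw_{xx}+\alpha w_x-\beta w_t=F,\qquad \alpha=-G_h/\eps,\quad\beta=\omega G_q/\eps,
\end{equation}
with $G_h$ and $G_q$ evaluated at $(x,h_\eps+u_x,Q+\omega u_t)$. For data holomorphic in $t$, equation \eqref{eq:lin} has exactly one holomorphic solution with values in $X$ and with $w(0,\cdot)=g$; see Lemma \ref{lem:cauchy}. When $F=0$ we write
\begin{equation}\label{eq:P}
\Phi g=w(\pi,\cdot),\qquad g^\vee(t)=g(-t),\qquad Pg=\Phi g-(\Phi g^\vee)^\vee .
\end{equation}
Then $Pg^\vee=-(Pg)^\vee$. If $g$ is odd, $Pg=w(\pi,t)+w(\pi,-t)$. The main task is to invert $P$.

\section{Coefficients independent of time}\label{sec:2}

Let $\alpha_0=-G_h/\eps$ and $\beta_0=G_q/\eps$, evaluated at $(x,h_\eps,Q)$. Both are positive. Let $\phi(\cdot,\mu)\in X$ be the solution of
\[
f\phi''+\alpha_0\phi'=\mu\beta_0\phi,\qquad\phi(0,\mu)=1,
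\]
and put $D(\mu)=\phi(\pi,\mu)$. The linearisation of \eqref{eq:sys} has the solution $(v,\varphi)e^{-i\lambda t}$ when $\varphi'=i\lambda v$ and $fv'+\alpha_0v=\beta_0\varphi$. For $\lambda\ne0$ this gives, up to a factor, $\varphi(\pm x)=\phi(x,\pm i\lambda)$ on $[0,\pi]$. The non-zero frequencies are therefore the non-zero roots of
\[
\Delta(\lambda)=-i\big(D(i\lambda)-D(-i\lambda)\big).
\]
The next theorem adapts to our coefficients the product formula of \cite{BLM} and the phase function used in \cite{BMR}.

\begin{theorem}\label{thm:lin}
We have $D(\mu)=\prod_{j\ge1}(1+\mu/\mu_j)$ with $0<\mu_1\le\mu_2\le\dots$. The non-zero roots of $\Delta$ are real and simple. They are the numbers $\pm\lambda_n$, $n\ge1$, defined by
\[
\theta(\lambda_n)=n\pi,\qquad\theta(\lambda)=\sum_j\arctan(\lambda/\mu_j).
\]
Each $\lambda_n$ is an analytic function of $\eps>0$.
\end{theorem}

\begin{proof}
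By Lemma \ref{lem:cauchy}, $D$ is entire of order at most $1/2$, and all its Taylor coefficients are positive. With $p=\exp\int_{\pi/2}^x\alpha_0/f$, which vanishes at $0$, integration by parts gives
\begin{equation}\label{eq:green}
p\phi'\overline\phi\,(x)=\int_0^xp\,\big(|\phi'|^2+\mu\beta_0f^{-1}|\phi|^2\big),\qquad0<x<\pi.
\end{equation}
So $\phi(x,\cdot)$ has no non-real zeros, and by Hurwitz's theorem neither has $D$. Hadamard's theorem gives the product, which is infinite because $D$ is not a polynomial. Comparing factors shows that $|D(i\lambda)|\ne|D(-i\lambda)|$ for non-real $\lambda$. For real $\lambda$,
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=2|D(i\lambda)|\sin\theta(\lambda),\qquad|D(i\lambda)|\ge1.
\end{equation}
The remaining claims follow because $\theta'>0$ and $\theta(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{proof}

We normalise the modes by $v_n(x)=-i\phi'(x,i\lambda_n)$ and $v_n(-x)=\overline{v_n(x)}$ for $0\le x\le\pi$. The next lemma will let us avoid resonances by varying $\eps$.

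\begin{lemma}\label{lem:nondeg}
Fix $n$. None of the following analytic functions of $\eps>0$ is constant:
\[
\Xi_0=\sqrt{\lambda_n/2}\int_0^\pi\sqrt{\beta_0/f}\,dx,\qquad\theta(k\lambda_n)\quad(k=2,3,\dots).
\]
\end{lemma}

\begin{proof}
We have $\sum\mu_j^{-1}=D'(0)=\int_0^\pi v\,dx$, where $\dot v+\alpha_0v=\beta_0$. The values of $v$ are averages of $G_q/|G_h|$, so $D'(0)$ is bounded above and below by positive constants independent of $\eps$.

Next let $\mu=-m<0$. The function $r=\phi'/\phi$ satisfies
\[
\eps\dot r=-mG_q-|G_h|r-\eps fr^2 .
\]
Put $B=2\max G_q/\min|G_h|$, the extrema being taken over the set in \eqref{eq:hyp}. Then $r(0)\in(-Bm,0)$, and this interval is invariant if $\eps m\le c$. So $D(-m)\ne0$ for such $m$, which means that $\mu_1\ge c/\eps$.

It follows that $\theta(\lambda)=D'(0)\lambda+O(\eps^2\lambda^3)$. As $\eps\to0$ we obtain $D'(0)\lambda_n\to n\pi$, and hence $\Xi_0\to\infty$ and $\theta(k\lambda_n)\to kn\pi$. But $\theta$ is strictly concave on $(0,\infty)$, so $\theta(k\lambda_n)<kn\pi$ for every $\eps$.
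\end{proof}

\section{Coefficients periodic in time}\label{sec:3}

Fix $n$ and a compact interval $I\subset(0,\infty)$, and write $\lambda=\lambda_n(\eps)$. The functions $h_\eps$, $\phi$, $\Delta$ and $\lambda$ extend holomorphically to complex $\eps$ near $I$. From now on, constants $C$ and $c$ depend only on the system, $n$ and $I$.

By a \emph{chart} we mean a $C^1$ map $\psi:\C\to\C$ such that $\psi(t)-t$ is $2\pi$-periodic, with supremum and Lipschitz constant at most $1/100$. A chart is a homeomorphism. It defines the domains
\[
\Omega_s=\{t:\ \Im\psi(t)>-s,\ \Im\psi(-t)>-s\}.
\]
The domain $\Omega_s$ is symmetric under $t\mapsto-t$ and meets each vertical line in an interval. It lies between the strips $|\Im t|<s\pm1/100$, and it contains the $\delta/2$-neighbourhood of $\Omega_{s-\delta}$. For a $2\pi$-periodic holomorphic function on $\Omega_s$, with values in $\C$, $C[0,\pi]$ or $X$, we write $\|\cdot\|_s$ for the supremum of its norm and $\langle\cdot\rangle$ for its mean over a real period.

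Consider a state $z=(u,\omega,\eps)$ such that, for some chart and some $\sigma\in[1,6]$,
\begin{equation}\label{eq:close}
\dist(\eps,I)+|\omega-\lambda|+\sum_{l=0}^2\|\partial_t^lu\|_\sigma<b_0,
\end{equation}
where $b_0$ is a sufficiently small constant. We call $z$ \emph{real} if $\eps$, $\omega$ and the values of $u$ for real $t$ are real. With $\beta$ as in \eqref{eq:lin}, define
\begin{equation}\label{eq:psi}
\begin{gathered}
S(t)=\int_0^\pi\sqrt{\beta(x,t)/f(x)}\,dx,\qquad Z=\tfrac12\big(e^{-i\pi/4}S+e^{i\pi/4}S^\vee\big),\\
\Xi=\langle Z^{-2}\rangle^{-1/2},\qquad\psi_z(t)=\int_0^t\frac{\Xi^2}{Z^2}\,dt'.
\end{gathered}
\end{equation}
At the steady state with $\omega=\lambda$ we have $Z=\Xi=\Xi_0$. In general $\psi_z(t)-t$ is periodic, and $\psi_z'-1$ and $\psi_z''$ are $O(b_0)$. The function $\psi_z$ is our new time variable. Even for real $z$, it is real on the real axis only if $S$ is even.

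We begin by constructing substitutes for the exponentials $e^{ikt}$.

\begin{lemma}\label{lem:modes}
For every integer $k\ge C$ there is a number $\theta_k(z)$, depending holomorphically on $z$, with
\begin{equation}\label{eq:thetak}
\theta_k(z)=\Xi\sqrt k+O(\log k),
\end{equation}
and with the following property. If $0<\delta\le1/20$ and $k\ge C\delta^{-4}$, there are periodic holomorphic functions $A_k$, $B_k$, $r_k$ on $\Omega_{\sigma-\delta}$, independent of $\delta$, such that $g_k=e^{ik\psi_z+A_k}$ satisfies
\begin{gather*}
Pg_k=2i\,e^{ik\psi_z+B_k}\sin(\theta_k+r_k),\\
|A_k|+|B_k|\le C\sqrt k\log k,\qquad|B_{k+1}-B_k|\le k^{-1/3},\qquad|r_k|\le k^{-4}.
\end{gather*}
If $z$ is real, then $\theta_k$ is real, and $i\psi_z$, $A_k$, $B_k$, $r_k$ are invariant under the map $g^\dagger(t)=\overline{g(-\bar t)}$. If also $u=0$, then $\theta_k\equiv\theta(k\omega)$ modulo $2\pi$.
\end{lemma}

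\begin{proof}
Let $\eta$ and $R_0$ be the constants of Lemma \ref{lem:symbol}. Suppose that $\kappa$ is holomorphic on some $\Omega_s\subset\Omega_\sigma$, with $|\kappa-k|\le\eta k$ and $|\kappa'|\le\eta k$. Apply that lemma to $g=\exp(i\int_0^t\kappa)$ and to $g^\vee$. On $\Omega_{s-2R_0/\sqrt k}$ we obtain
\[
Pg=g\,\big(e^{\Lambda_+}-e^{\Lambda_-}\big),\qquad\Lambda_\pm[\kappa](t)=e^{\pm i\pi/4}S(\pm t)\sqrt{\kappa(t)}+O(\log k).
\]
Thus $Pg=2ig\,e^{(\Lambda_++\Lambda_-)/2}\sin\Theta[\kappa]$, where
\[
\Theta[\kappa]=\frac{\Lambda_+-\Lambda_-}{2i}=Z\sqrt\kappa+H[\kappa],\qquad|H[\kappa]|\le C\log k,
\]
and $H$ is holomorphic in $\kappa$. We shall make $\Theta[\kappa]$ nearly constant. Put $\kappa_0=k\psi_z'$ and
\[
\vartheta_j=\langle\psi_z'\,\Theta[\kappa_j]\rangle,\qquad\varrho_j=\Theta[\kappa_j]-\vartheta_j,\qquad\kappa_{j+1}=\kappa_j-2\sqrt k\,\Xi^{-1}\psi_z'\varrho_j .
\]
Each $\kappa_j$ has mean $k$. Let $m_j$ be the supremum of $|\varrho_j|$ on $\Omega_{\sigma-(j+1)k^{-1/4}}$. Since $Z\sqrt{\kappa_0}=\Xi\sqrt k$, we have $m_0\le C\log k$. We claim that $m_{j+1}\le k^{-1/5}m_j$ for $j<25$.

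By induction, $\kappa_j$ and $\kappa_{j+1}$ equal $\kappa_0+O(\sqrt k\log k)$. Hence
\[
Z\sqrt{\kappa_{j+1}}-Z\sqrt{\kappa_j}=-\varrho_j\big(1+O(k^{-1/2}\log k)\big).
\]
After reducing the width by $k^{-1/4}/2$, the function $\kappa_{j+1}-\kappa_j$ and its derivative are bounded by $Ck^{3/4}m_j$. After a second such reduction, $H[\kappa_j+\tau(\kappa_{j+1}-\kappa_j)]$ is therefore holomorphic in $\tau$ and $O(\log k)$ for $|\tau|\le ck^{1/4}/m_j$. Cauchy's estimate in $\tau$ gives
\[
|H[\kappa_{j+1}]-H[\kappa_j]|\le Ck^{-1/4}m_j\log k .
\]
So $\Theta[\kappa_{j+1}]-\vartheta_j=O(k^{-1/4}m_j\log k)$, which proves the claim.

Now take $\theta_k=\vartheta_{25}$, $r_k=\varrho_{25}$ and
\[
A_k=i\int_0^t(\kappa_{25}-\kappa_0),\qquad B_k=A_k+\tfrac12(\Lambda_++\Lambda_-)[\kappa_{25}].
\]
The same iteration works with $k$ replaced by any complex $k'$ with $|k'-k|\le\eta k/4$, and $B_{k'}$ is holomorphic in $k'$. Cauchy's estimate then gives $B_{k+1}-B_k=O(k^{-1/2}\log k)$.

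If $z$ is real and $\kappa^\dagger=\kappa$, then $\Lambda_-[\kappa]=\Lambda_+[\kappa]^\dagger$, and the symmetry assertions follow by induction. If also $u=0$, then $\kappa_j=k$ and $e^{\Lambda_\pm}=D(\pm ik\omega)$.
\end{proof}

The functions $Pg_k$ are far from being multiples of $e^{ik\psi_z}$, since $B_k$ may vary by an amount of order $\sqrt k$. The next lemma shows that control of consecutive ratios is enough for an expansion theorem. Its proof is in the spirit of the classical perturbation arguments for bases of analytic functions; see \cite{Boas}. For $s\ge1/2$, let $\mathcal W_s$ be the Banach algebra of $2\pi$-periodic functions of $\zeta\in\R$ with norm
\[
|v|_s=\sum_m|\hat v(m)|\,e^{\max(sm,-m/2)}.
\]

\begin{lemma}\label{lem:expand}
Let $0<\delta\le1/20$, and let $Y_k$, $k\in\Z$, be continuous periodic functions with $Y_{k+1}=e^{i\zeta+\chi_k}Y_k$ and $|\chi_k|_s\le\delta/2$. Put $W(k)=e^{\max(sk,-k/2)-\delta|k|}$. For every $v\in\mathcal W_s$ there is an expansion
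\[
vY_0=\sum_kc_kY_k,\qquad\sum_k|c_k|W(k)\le2|v|_s .
\]
The $c_k$ are given by a linear procedure which does not depend on $s$. They are real if $v$ and all the $\chi_k$ have real Fourier coefficients.
\end{lemma}

\begin{proof}
We have $e^{im\zeta}Y_k=(1+r_{k,m})Y_{k+m}$ with $|r_{k,m}|_s\le e^{\delta|m|/2}-1\le\frac14e^{\delta|m|}$. Hence, for any $v\in\mathcal W_s$ and any $k$,
\[
vY_k=\sum_m\hat v(m)Y_{k+m}+\sum_m\hat v(m)r_{k,m}Y_{k+m}.
\]
Give a formal sum $\sum v_kY_k$ the weight $\sum|v_k|_sW(k)$. Since $W(k+m)\le W(k)W(m)$, the first sum, which has constant coefficients, has weight at most $|v|_sW(k)$. The second has weight at most a quarter of this. Start from $vY_0$ and apply the identity repeatedly to the second sum. The process converges uniformly on $\R$, because $|Y_k|\le W(k)|Y_0|$ there.
\end{proof}

We say that $z$ is \emph{adapted} to the chart $\psi$ if $\psi=\psi_z$ on $\Omega_\sigma$. In this case $P$ can be inverted at high frequencies with an arbitrarily small loss of width. Let $\ell(g)=2\langle g\sin t\rangle$.

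\begin{lemma}\label{lem:param}
Let $z$ satisfy \eqref{eq:close} and be adapted. Let $0<\delta\le1/20$ and $2\le s\le\sigma-\delta$, let $N\ge K\ge C\delta^{-6}$ be integers, and suppose that $|\sin\theta_k|\ge\frac12k^{-3}$ for $K\le k\le N$. Then every even $J$ with $\|J\|_s<\infty$ has a decomposition $J=Pg+R+T$, linear in $J$, with $g$ odd, $R$ and $T$ even, and
\begin{gather*}
\|g\|_{s-4\delta}\le e^{CK}\|J\|_s,\qquad\|T\|_{s-4\delta}\le e^{CK-\delta N}\|J\|_s,\\
\|R\|_{\sigma-\delta}+|\ell(g)|\le e^{CK}\|J\|_1 .
\end{gather*}
If $z$ and $J$ are real, so are $g$, $R$ and $T$.
\end{lemma}

\begin{proof}
For $K\le k\le N$ put
\[
Y_k=\frac{Pg_k}{2i\sin\theta_k}=e^{ik\psi+B_k}(\cos r_k+\cot\theta_k\sin r_k)=e^{ik\psi+B_k}\big(1+O(1/k)\big).
\]
Extend this sequence in both directions by the rule $Y_{k+1}=e^{i\psi}Y_k$. On $\Omega_{\sigma-\delta}$ we then have $Y_{k+1}=e^{i\psi+\chi_k}Y_k$ with $|\chi_k|\le CK^{-1/3}$, and $|Y_0|^{\pm1}\le e^{CK}$. Therefore
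\begin{equation}\label{eq:Ybound}
|Y_k|\le\exp\big(CK-k\Im\psi+\delta|k|/2\big).
\end{equation}
For $K\le k\le N$ the same bound holds for $g_k/\sin\theta_k$.

Use the variable $\zeta=\psi(t)$. For $s'\in\{1,s\}$, the set $\psi(\Omega_{s'})$ contains the strip $-s'<\Im\zeta<0.9$, so $|\cdot|_{s'-\delta}\le C\delta^{-1}\|\cdot\|_{s'}$. As $K\ge C\delta^{-6}$, Lemma \ref{lem:expand} applies to $v=J/Y_0$. It gives one expansion $J=\sum c_kY_k$ for which, with both values of $s'$,
\begin{equation}\label{eq:cbound}
|c_k|\le e^{CK}\|J\|_{s'}\times\begin{cases}e^{-(s'-2\delta)k},&k\ge0,\\ e^{-(1/2-\delta)|k|},&k<0.\end{cases}
\end{equation}
By analytic continuation the expansion holds for $|\Im t|<1/4$. Define
\[
g=\sum_{k=K}^Nc_k\frac{g_k-g_k^\vee}{2i\sin\theta_k},\qquad T=\sum_{k>N}c_k(Y_k+Y_k^\vee).
\]
The bounds for $g$ and $T$ follow from \eqref{eq:Ybound} and \eqref{eq:cbound} with $s'=s$, and the bound for $\ell(g)$ follows with $s'=1$. The function $R=J-Pg-T$ is even, and for $|\Im t|<1/4$ it equals
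\[
\sum_{k<K}c_kY_k-\sum_{k\ge K}c_kY_k^\vee .
\]
By \eqref{eq:Ybound} and \eqref{eq:cbound} with $s'=1$, both series converge and are bounded by $e^{CK}\|J\|_1$ on the whole part of $\Omega_{\sigma-\delta}$ where $\Im t<1/4$. Evenness extends $R$, with this bound, to $\Omega_{\sigma-\delta}$.

Functions invariant under $\dagger$ have real Fourier coefficients in $\zeta$. So in the real case the $c_k$ are real, while $g_k^\vee=\overline{g_k}$ and $Y_k^\vee=\overline{Y_k}$ on $\R$.
\end{proof}

We can now treat the full linearised problem. Let $a>0$ be small and put $\Pi J=J-\langle J\rangle$. For $u$ with $u(0,\cdot)$ odd, let
\[
\cF(z)=\Big(\text{left side of \eqref{eq:u}},\ \ \Pi\big(u(\pi,\cdot)+u(\pi,\cdot)^\vee\big),\ \ \ell(u(0,\cdot))-a\Big).
\]
We want to solve $\cF(z)=0$. The norm of a tuple is the sum of the norms of its entries. The linear mode
\[
u_0=\frac a{2i}\big(\phi(x,i\lambda)e^{it}-\phi(x,-i\lambda)e^{-it}\big)
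\]
satisfies $\cF(u_0,\lambda,\eps)=O(a^2)$ on every fixed strip. We write $\cF'(w,\nu)$ for the derivative of $\cF$ in the direction $(w,\nu/a,0)$, where $w(0,\cdot)$ is odd. We call $z$ \emph{admissible of width} $\sigma\in[5,6]$ if it is adapted to a chart, $u(0,\cdot)$ is odd, $\dist(\eps,I)<b_0/2$, and
\begin{equation}\label{eq:adm}
\sum_{l=0}^2\|\partial_t^l(u-u_0)\|_\sigma\le a^{3/2},\qquad|\omega-\lambda|\le a^{1/2}.
\end{equation}

\begin{theorem}\label{thm:inv}
There are constants $C_1,C_2,C_3\ge1$ with the following property. Let $0<\delta\le1/20$, and let the number $L$ and the integers $k_0$, $N$ satisfy
\[
C_2\le k_0\le C_2^{-1}\log(1/a),\qquad L\ge C_2\max(k_0,\delta^{-6}),\qquad N\ge C_2L/\delta .
\]
Let $z$ be admissible of width $\sigma$, and suppose that
\begin{equation}\label{eq:mel}
|\Delta(k\lambda)|\ge k_0^{-3}\quad(2\le k\le C_1k_0),\qquad|\sin\theta_k(z)|\ge\tfrac12k^{-3}\quad(k_0\le k\le N).
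\end{equation}
Then there is a linear operator $\cA$, acting on triples $\mathbf f=(F,J,d)$ with $J$ even and $\langle J\rangle=0$, such that
\[
\|\cA\mathbf f\|_{\sigma-6\delta}\le e^{C_3L}\|\mathbf f\|_\sigma,\qquad\|\cF'\cA\mathbf f-\mathbf f\|_{\sigma-6\delta}\le e^{-L/4}\|\mathbf f\|_\sigma .
\]
If $z$ and $\mathbf f$ are real, so is $\cA\mathbf f$. If $\|\mathbf f\|_\sigma$ is bounded and the restrictions of $z$ and $\mathbf f$ to $|\Im t|<2$ depend holomorphically, or continuously, on parameters, then so does the restriction of $\cA\mathbf f$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:param} twice: first to solve the problem on a narrow domain, and then to recover the lost width.

The first component of $\cF'(w,\nu)=\mathbf f$ is \eqref{eq:lin} with right side $F+\nu\beta u_t/(a\omega)$. Lemma \ref{lem:cauchy} solves it exactly for any $\nu$ and any $g=w(0,\cdot)$. Let $w_*$ solve \eqref{eq:lin} with right side $\beta u_t/(a\omega)$ and $w_*(0,\cdot)=0$, and put $Y_*=\Pi(w_*(\pi,\cdot)+w_*(\pi,\cdot)^\vee)$. At the cost of factors $e^{C/\delta}$, it remains to solve
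\begin{equation}\label{eq:bdry}
\cP(g,\nu):=\big(\Pi Pg+\nu Y_*,\ \ell(g)\big)=(J,d),\qquad\|J\|_{\sigma-\delta}+|d|\le1,
\end{equation}
approximately on $\Omega_{\sigma-5\delta}$, with $g$ odd.

Let $\cP_0$ be defined in the same way from the coefficients $\alpha_0$, $\lambda\beta_0$ and the right side $\beta_0\partial_tu_0/a$. The corresponding $w_*$ is the derivative of $u_0/a$ with respect to $\lambda$. Hence
\begin{gather*}
\cP_0(\sin t,0)=(0,1),\qquad\cP_0(0,1)=(\Delta'(\lambda)\cos t,0),\\
\cP_0(\sin kt,0)=(\Delta(k\lambda)\cos kt,0)\qquad(k\ge2).
\end{gather*}
Here $|\Delta'(\lambda)|\ge c$ by Theorem \ref{thm:lin}. By \eqref{eq:adm} and Lemma \ref{lem:cauchy},
\[
\|(\cP-\cP_0)(g,\nu)\|_3\le Ca^{1/2}(\|g\|_4+|\nu|).
\]

\emph{Step 1.} Let $M=C_1k_0$, and take any data with $\|J\|_3+|d|\le1$. Let $J^\sharp$ be the part of the Fourier series of $J$ of degree greater than $M$. Then $\|J^\sharp\|_2\le C$ and $\|J^\sharp\|_1\le Ce^{-M}$. Lemma \ref{lem:param}, with $s=2$, $K=k_0$ and $1/20$ in place of $\delta$, gives $J^\sharp=Pg^\sharp+R+T$. By \eqref{eq:mel} we can solve $\cP_0(g^\flat,\nu)=(J-J^\sharp,d)$ with $\|g^\flat\|_4+|\nu|\le e^{CM}$. Therefore
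\begin{gather*}
(J,d)=\cP(g^\flat+g^\sharp,\nu)+(\Pi T,0)+(J_1,d_1),\\
(J_1,d_1)=\big(\Pi R,-\ell(g^\sharp)\big)-(\cP-\cP_0)(g^\flat,\nu).
\end{gather*}
Choosing first $C_1$ and then $C_2$ large, we have
\[
\|J_1\|_3+|d_1|\le e^{Ck_0-M}+a^{1/2}e^{CM}\le\tfrac12 .
\]
Repeat the construction with $(J_1,d_1)$, and so on, and sum the geometric series. For the data in \eqref{eq:bdry} this gives
\[
(J,d)=\cP(g,\nu)+(\tilde T,0),\qquad\|g\|_{1.8}+|\nu|\le e^{Ck_0},\qquad\|\tilde T\|_{1.8}\le e^{Ck_0-N/20}.
\]

\emph{Step 2.} Let $g^{(1)}$ be the part of the Fourier series of $g$ of degree at most $L$. Then $\|g^{(1)}\|_\sigma\le e^{CL}$ and $\|g-g^{(1)}\|_{1.2}\le e^{Ck_0-L/2}$. The remaining error has two expressions,
\[
(J_2,d_2)=(J,d)-\cP(g^{(1)},\nu)=\cP(g-g^{(1)},0)+(\tilde T,0).
\]
By Lemma \ref{lem:cauchy} they give, respectively,
\[
\|J_2\|_{\sigma-\delta}\le e^{CL},\qquad\|J_2\|_1+|d_2|\le e^{Ck_0-L/2}.
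\]
Apply Lemma \ref{lem:param} to $J_2$ with $s=\sigma-\delta$ and $K=\max(k_0,\lceil C\delta^{-6}\rceil)$. We obtain an odd $g^{(2)}$ with $\|g^{(2)}\|_{\sigma-5\delta}\le e^{CL}$ and
\[
\|\cP(g^{(1)}+g^{(2)},\nu)-(J,d)\|_{\sigma-5\delta}\le e^{CK-L/2}+e^{CL-\delta N}.
\]
These constants $C$ do not grow with $C_2$. For large $C_2$ the last bound is less than $e^{-L/4}$, even after multiplication by $e^{C/\delta}$. This proves both estimates.

Every step preserves reality. Near the real axis, every step is an explicit formula or a uniformly convergent series in quantities which depend holomorphically on $z$ and $\mathbf f$. So the Fourier coefficients of $\cA\mathbf f$ have the asserted dependence on parameters. The uniform bound on $\Omega_{\sigma-6\delta}$ transfers it to the strip $|\Im t|<2$.
\end{proof}

\begin{remark}
On straight strips the same argument would lose a width comparable with $\sup|\Im(\psi_z(t)-t)|$. This does not tend to zero during a Newton iteration, which is why the domains must be adapted.
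\end{remark}

\section{Results for the nonlinear equation}\label{sec:4}

\begin{theorem}\label{thm:main}
Let $f$, $G$ and $Q$ be as in Section \ref{sec:1}; for example, take \eqref{eq:film} with any $0<Q<2/3$. For almost every $\eps>0$ and every $n\ge1$ there is a measurable set $\mathcal M\subset(0,1)$ with
\[
\lim_{\tau\searrow0}\frac{|\mathcal M\cap(0,\tau)|}{\tau}=1
\]
and with the following property. For each $a\in\mathcal M$, the system \eqref{eq:sys} has a real solution which is analytic in $t$, has mean flux $Q$ and least period $2\pi/\omega$, and satisfies
\[
h(x,t)=h_\eps(x)+a\Re\big(v_n(x)e^{-i\omega t}\big)+O(a^{3/2}),\qquad\omega=\lambda_n+O(a^{1/2}),
\]
uniformly in $x$ and $t$. The coefficient of $\cos\omega t$ in $q(0,t)$ is exactly $a\omega$.
\end{theorem}

\begin{proof}
Fix $n$. On a compact interval where $d\Xi_0/d\eps\ne0$, Lemma \ref{lem:modes} with $u=0$ and Cauchy's estimate give
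\[
\frac d{d\eps}\theta(k\lambda)=\sqrt k\,\frac{d\Xi_0}{d\eps}+O(\log k)
\]
for large $k$. Lemma \ref{lem:nondeg} deals with the finitely many other $k$. So all but countably many $\eps>0$ are covered by countably many compact intervals $I$ on which
\begin{equation}\label{eq:trans}
c\sqrt k\le\Big|\frac d{d\eps}\theta(k\lambda)\Big|\le C\sqrt k\qquad\text{for all }k\ge2 .
\end{equation}
It suffices to consider one such $I$.

\emph{The iteration.} Let $m$ be a large integer and $2^{-m}\le a\le2^{1-m}$. The state $z_0=(u_0,\lambda,\eps)$ is admissible of width $6$: the function $\psi_{z_0}(t)-t$ is $O(a)$ for $|\Im t|<8$, and we obtain a chart by cutting it off outside $|\Im t|\le7$. Also $\|\cF(z_0)\|_6\le\gamma_0:=C4^{-m}$. Define $L_0$ by $\gamma_0=e^{-10C_3L_0}$, and put
\begin{gather*}
L_j=L_0\Big(1+\frac1{50C_3}\Big)^j,\qquad\gamma_j=e^{-10C_3L_j},\qquad\delta_j=\frac1{20(j+1)^2},\\
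N_j=\lceil C_2L_j/\delta_j\rceil,\qquad\sigma_0=6,\qquad\sigma_{j+1}=\sigma_j-9\delta_j,\qquad k_0=\lfloor cm\rfloor .
\end{gather*}
Then $\sigma_j>5$ and $\gamma_{j+1}=e^{-L_j/5}\gamma_j$. If $c$ is small and $m$ is large, the numerical conditions of Theorem \ref{thm:inv} hold for every $j$, and $N_j\le CL_j^2$. Along with states $z_j=(u_j,\omega_j,\eps)$ we define compact sets
\begin{align*}
E_0&=\{\eps\in I:\ |\sin\theta(k\lambda)|\ge k_0^{-3}\text{ for }2\le k\le C_1k_0\},\\
E_{j+1}&=\{\eps\in E_j:\ |\sin\theta_k(z_j)|\ge k^{-3}\text{ for }k_0\le k\le N_j\}.
\end{align*}
Let $U_j$ be the complex $\gamma_j^{1/10}$-neighbourhood of $E_j$. The induction hypothesis is that, for $\eps\in U_j$, the state $z_j$ is admissible of width $\sigma_j$ and $\|\cF(z_j)\|_{\sigma_j}\le\gamma_j$; that $z_j$ is real for real $\eps$; and that its restriction to $|\Im t|<2$ is holomorphic in $\eps$.

We first check \eqref{eq:mel} for $z_j$ and $\eps\in U_{j+1}$, with $N=N_j$. The first condition follows from \eqref{eq:Delta}, because the $\eps$-derivative of $\Delta(k\lambda)$ is $O(e^{C\sqrt m})$ for $k\le C_1k_0$, while $\gamma_0^{1/10}$ is exponentially small in $m$. For the second, \eqref{eq:thetak} and Cauchy's estimate in $U_j$ show that $\theta_k(z_j)$ differs from its value at the nearest point of $E_{j+1}$ by at most
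\[
C\sqrt k\,(\gamma_{j+1}/\gamma_j)^{1/10}=C\sqrt k\,e^{-L_j/50}\le\tfrac14k^{-3}\qquad(k\le N_j).
\]

For $\eps\in U_{j+1}$ we may therefore put
\[
(w,\nu)=-\cA\cF(z_j),\qquad u_{j+1}=u_j+w,\qquad\omega_{j+1}=\omega_j+\nu/a .
\]
Since $1/a\le C\gamma_j^{-1/2}$, Theorem \ref{thm:inv} gives
\begin{equation}\label{eq:incr}
\|w\|_{\sigma_j-6\delta_j}+|\nu|\le\gamma_j^{9/10},\qquad|\omega_{j+1}-\omega_j|\le C\gamma_j^{2/5}.
\end{equation}
The arguments of $G$ change by $w_x$ and by $\omega_jw_t+\nu\partial_tu_j/a+\nu w_t/a$, where $\partial_tu_j/a$ is bounded. By Taylor's formula and Cauchy's estimate,
\[
\|\cF(z_{j+1})\|_{\sigma_j-7\delta_j}\le e^{-L_j/4}\gamma_j+C\delta_j^{-2}\gamma_j^{13/10}\le\gamma_{j+1}.
\]
The bounds \eqref{eq:adm} persist because $\sum_j\delta_j^{-2}\gamma_j^{9/10}\le Ca^{9/5}$.

It remains to adapt the chart. Let $\psi$ be the chart of $z_j$. On $\Omega_{\sigma_j-7\delta_j}$ the function $\psi_{z_{j+1}}-\psi$ and its derivative are $O(\delta_j^{-1}\gamma_j^{2/5})$. Take a periodic cut-off function $\chi$ supported in this domain, equal to $1$ on $\Omega_{\sigma_j-8\delta_j}$, and with gradient $O(1/\delta_j)$. The new chart is $\psi+\chi(\psi_{z_{j+1}}-\psi)$. It differs from $\psi$ by $O(\delta_j^{-2}\gamma_j^{2/5})$ in $C^1$. These changes have a small sum, so it is indeed a chart, and its domain of width $\sigma_{j+1}$ lies inside the old $\Omega_{\sigma_j-8\delta_j}$. This completes the induction.

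For $\eps\in E(a):=\bigcap_jE_j$, the states $z_j$ converge on $|\Im t|<4$ to a real solution of $\cF(z)=0$, with $u=u_0+O(a^{3/2})$ and $|\omega-\lambda|\le a^{1/2}$. Formula \eqref{eq:rec} gives a solution of \eqref{eq:sys} with the stated properties.

\emph{The excluded parameters.} Measure $u_j$ in the supremum norm of the strip $|\Im t|<2$. By \eqref{eq:incr} and Cauchy's estimate in $U_{j+1}$, the difference $z_{j+1}-z_j$ is Lipschitz in $\eps\in E_{j+1}$ with constant at most $C\gamma_j^{2/5}\gamma_{j+1}^{-1/10}\le C\gamma_j^{1/5}$. So the supremum and the Lipschitz constant of $(u_j,\omega_j-\lambda)$ on $E_j$ tend to zero as $m\to\infty$, uniformly in $j$.

The function $\theta_k$ is holomorphic and $O(\sqrt k)$ on the fixed neighbourhood \eqref{eq:close}, taken with the chart $\psi(t)=t$ and $\sigma=1$. Hence $\theta_k(z_j)-\theta_k(0,\lambda,\eps)$ has Lipschitz constant $o(1)\sqrt k$ on $E_j$ as $m\to\infty$. By \eqref{eq:trans},
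\[
|\theta_k(z_j(\eps))-\theta_k(z_j(\eps'))|\ge c\sqrt k\,|\eps-\eps'|,\qquad\eps,\eps'\in E_j .
\]
As $\theta_k$ comes close to only $O(\sqrt k)$ multiples of $\pi$, it follows that
\begin{equation}\label{eq:meas}
\big|\{\eps\in E_j:\ |\sin\theta_k(z_j)|<2k^{-3}\}\big|\le Ck^{-3}.
\end{equation}
Given $k\ge k_0$, let $j$ be the first index with $N_j\ge k$. For $l\ge j$ and $\eps\in E_l$ we have
\[
|\theta_k(z_l)-\theta_k(z_j)|\le C\sqrt k\,\gamma_j^{2/5}\le k^{-3}.
\]
So every point removed at any step on account of this $k$ belongs to the single set in \eqref{eq:meas}. Also $|I\setminus E_0|\le Ck_0^{-2}$, by \eqref{eq:trans}. Summing over $k$ gives
\[
|I\setminus E(a)|\le Ck_0^{-2}\le Cm^{-2},\qquad2^{-m}\le a\le2^{1-m}.
\]

For fixed $m$ the construction is continuous in $(a,\eps)$, so the set of pairs with $\eps\in E(a)$ is compact. Let $\nu_m(\eps)$ be the proportion of $a\in[2^{-m},2^{1-m})$ for which $\eps\notin E(a)$. By Fubini's theorem, $\sum_m\int_I\nu_m\,d\eps<\infty$. Thus $\nu_m(\eps)\to0$ for almost every $\eps\in I$, and for such $\eps$ the set $\mathcal M=\{a:\eps\in E(a)\}$ has density one at zero.
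\end{proof}

\begin{remark}
For \eqref{eq:film} and small $a$ these solutions are strictly positive, since $h_\eps\ge h_->0$. They describe films which oscillate for all time without exploding. The theorem does not assert that the steady film is stable. We also leave open the exceptional values of $\eps$ and the existence of solutions with several independent frequencies.
\end{remark}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Appendix: The Cauchy problem in $x$}\label{app:A}

In both appendices $y=\sqrt{kf}$, $\rho=1+y$ and $s(x)=\int_0^xf^{-1/2}$. Then $s(\pi)<\infty$ and $|\dot y|\le Cy$. All constants are independent of $k\ge0$.

\begin{lemma}\label{lem:relax}
Let $A,F\in C[0,\pi]$ with $\Re A\ge c\rho$. The equation $\dot v+Av=F$ has exactly one bounded solution on $(0,\pi)$. It is continuous on $[0,\pi]$, and
\[
|v(x)|\le\frac C{\rho(x)}\max_{[0,x]}|F| .
\]
\end{lemma}

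\begin{proof}
The bounded solution is $v(\xi)=\int_{-\infty}^\xi\exp(-\int_{\xi'}^\xi A)F(\xi')\,d\xi'$. It tends to $F/A$ at both ends, by dominated convergence. For a large constant $C_0$, the function $B=1/(C_0+y)$ satisfies $\dot B+c\rho B\ge\frac c2\rho B\ge c/(2C_0)$. Comparison with a multiple of $B$ gives the estimate.
\end{proof}

The next lemma is the classical solution of the heat equation in the space direction, adapted to singular endpoints.

\begin{lemma}\label{lem:cauchy}
Let $\alpha$, $\beta$, $F$ be bounded holomorphic functions on an open set $\Omega\subset\C$ with values in $C[0,\pi]$, and let $\Re\alpha\ge c>0$. Let $g$ be bounded and holomorphic on $\Omega$. Then \eqref{eq:lin} has exactly one holomorphic solution $w:\Omega\to X$ with $w(0,\cdot)=g$. At distance at least $\delta\in(0,1]$ from the boundary,
\[
\|w(\cdot,t)\|_X\le e^{C/\delta}\big(\sup|F|+\sup|g|\big).
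\]
If $\alpha$, $\beta$ are independent of $t$, $F=0$ and $g=e^{\mu t}$, then $w=\phi(x,\mu)e^{\mu t}$, where $\phi$ is entire in $\mu$ and $|\phi|\le Ce^{C\sqrt{|\mu|}}$. If also $\alpha,\beta>0$, all the Taylor coefficients of $\phi(\pi,\cdot)$ are positive.
\end{lemma}

\begin{proof}
Let $\cK F=\int_0^xv$, where $v$ is the bounded solution of $\dot v+\alpha v=F$. The problem is equivalent to
\begin{equation}\label{eq:volt}
w=g+\cK(F+\beta w_t).
\end{equation}
Suppose that $|F|\le e^{js(x)}$ with $j\ge1$. The function $\tilde v=e^{-js}v$ satisfies $\dot{\tilde v}+(\alpha+j\sqrt f)\tilde v=e^{-js}F$. Lemma \ref{lem:relax} with $k=j^2$ gives $|\tilde v|\le C/(j\sqrt f)$, and hence $|\cK F|\le Cj^{-2}e^{js}$. Use this $j$ times, together with $j$ Cauchy estimates on discs of radius $\delta/(2j)$. With a total loss of $\delta/2$ in the domain, the operator $(\cK\beta\partial_t)^j$ is bounded in the supremum norm by
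\[
\Big(\frac C{j^2}\cdot\frac{2j}\delta\Big)^je^{js(\pi)}\le\frac{(C/\delta)^j}{j!}.
\]
This proves uniqueness and the convergence of $w=\sum_j(\cK\beta\partial_t)^j(g+\cK F)$. One more use of \eqref{eq:volt} gives the bound in $X$. In the time-independent case $\phi=\sum_j\mu^j(\cK\beta)^j1$, and $|(\cK\beta)^j1|\le C^jj^{-2j}$. Finally, $\cK\beta$ preserves positivity when $\alpha,\beta>0$.
\end{proof}

\section{Appendix: Asymptotics at high frequency}\label{app:B}

Here $k\ge2$, and $\alpha_*,\beta_*\in C[0,\pi]$ take values in a fixed compact subset of $(0,\infty)$. In Section \ref{sec:3} they are $\alpha_0$ and $\lambda\beta_0$, evaluated at the point of $I$ nearest to $\eps$. We first treat coefficients frozen in time. A Riccati equation was also used for the eigenvalue asymptotics in \cite{CP}.

\begin{lemma}\label{lem:riccati}
There is $\eta_1>0$ with the following property. Let $\alpha,b\in C[0,\pi]$ satisfy $|\alpha-\alpha_*|+|b/k-i\beta_*|\le\eta_1$, and let $b$ be locally Lipschitz on $(0,\pi)$ with $|\dot b|\le Ck$. Then the solution $\phi\in X$ of $f\phi''+\alpha\phi'=b\phi$, $\phi(0)=1$, has no zeros, and $r=\phi'/\phi$ satisfies
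\[
|r|\le Ck/\rho,\qquad\Re(\alpha+2fr)\ge c\rho,\qquad\int_0^\pi r\,dx=\int_0^\pi\sqrt{b/f}\,dx+O(\log k).
\]
\end{lemma}

\begin{proof}
The Riccati equation is $\dot r=b-\alpha r-fr^2$. Suppose first that $\alpha=\alpha_*$ and $b=ik\beta_*$, and call the solution $r_*=r_1+ir_2$. The identity \eqref{eq:green}, for these coefficients, shows that $\phi\ne0$ and $r_1,r_2>0$ on $(0,\pi)$. So $m=\Re(e^{i\pi/4}/r_*)$ satisfies $|r_*|^{-2}\le2m^2$, and hence
\[
\dot m\ge f/\sqrt2+\alpha_*m-2k\beta_*m^2 .
\]
Let $c_1>0$ be small. Then $km>c_1\rho$ at $x=0$, because $r_*(0)=ik\beta_*(0)/\alpha_*(0)$. At a point where $km=c_1\rho$ we would have
\[
k\dot m-c_1\dot\rho\ge y^2/\sqrt2+c_1\alpha_*\rho-2\beta_*c_1^2\rho^2-Cc_1y>0 .
\]
Therefore $km\ge c_1\rho$ throughout. It follows that $|r_*|\le Ck/\rho$ and $f|r_*|\le Cy$, and that $\phi(\pi)\ne0$.

The imaginary part of the equation now gives $\dot r_2\ge k\beta_*-C\rho r_2$, so $r_2\ge ck/\rho$ by comparison. The real part gives $\dot r_1\ge fr_2^2-C\rho r_1$, so $r_1\ge cfk^2/\rho^3$. Both comparisons use the fact that $f$ and $\rho$ have bounded logarithmic derivatives in $\xi$. Thus $\alpha_*+2fr_1\ge c(1+y^4/\rho^3)\ge c\rho$.

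In the general case we seek $r=r_*+v$, where
\[
\dot v+(\alpha+2fr_*)v=(b-ik\beta_*)-(\alpha-\alpha_*)r_*-fv^2 .
\]
By Lemma \ref{lem:relax}, for small $\eta_1$ this is a contraction problem in the norm $\max(\rho|v|/k)$, with a solution of norm $O(\eta_1)$. By uniqueness $\phi=\exp\int_0^xr$, and the first two estimates follow.

Finally let $r_0=\sqrt{b/f}$ and $\varpi=f(r-r_0)$. Then
\[
\dot\varpi=\big(f'-f(r+r_0)\big)\varpi-f(\alpha r+\dot r_0).
\]
The last term is $O(y)$, and $\Re f(r+r_0)\ge cy$. Also $|\varpi|\le Cy$. So wherever $|\varpi|$ exceeds a large constant, $y$ is large and $|\varpi|$ is decreasing. As $\varpi(0)=0$, we obtain $|r-r_0|\le C\min(1,y)/f$. The integral of this bound is $O(\log k)$.
\end{proof}

\begin{lemma}\label{lem:symbol}
There are $\eta,R_0>0$ with the following property. Let $\alpha(x,t)$, $\beta(x,t)$ and $\kappa(t)$ be holomorphic on the disc $|t-t_0|<R_0/\sqrt k$, the first two with values in $C[0,\pi]$. Suppose that $\beta$ is locally Lipschitz in $x\in(0,\pi)$ with $|f\beta_x|\le C$, and that
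\[
|\alpha-\alpha_*|,\ |\beta-\beta_*|,\ |\alpha_t|,\ |\beta_t|\le\eta,\qquad|\kappa-k|,\ |\kappa'|\le\eta k .
\]
Let $g=\exp(\pm i\int\kappa)$. Then $\Phi g(t_0)=g(t_0)e^\Lambda$, where
\[
\Lambda=e^{\pm i\pi/4}\sqrt{\kappa(t_0)}\int_0^\pi\sqrt{\beta(x,t_0)/f(x)}\,dx+O(\log k).
\]
The number $\Lambda$ does not depend on the choice of $k$, and it depends holomorphically on $t_0$, $\alpha$, $\beta$ and $\kappa$.
\end{lemma}

\begin{proof}
By complex conjugation it suffices to take the upper sign. Let $\phi$ and $r$ be given by Lemma \ref{lem:riccati} for $\alpha(\cdot,t_0)$ and $b=i\kappa(t_0)\beta(\cdot,t_0)$. The substitution $w=g(t)\phi(x)V(x,t)$ turns the homogeneous equation \eqref{eq:lin} into
\[
fV_{xx}+(\alpha+2fr)V_x=\beta V_t+EV,\qquad V(0,t)=1,
\]
where
\[
E=i\kappa\beta-b-\big(\alpha-\alpha(\cdot,t_0)\big)r,\qquad|E|\le C\eta R_0\sqrt k .
\]
Let $\tilde\cK$ be defined like $\cK$, with $\alpha+2fr$ in place of $\alpha$. By Lemmas \ref{lem:relax} and \ref{lem:riccati},
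\[
|\tilde\cK F(x)|\le\frac C{\sqrt k}\int_0^x\max_{[0,x']}|F|\,ds(x').
\]
Put $V_0=1$ and $V_{j+1}=\tilde\cK(\beta\partial_tV_j+EV_j)$. We estimate $V_j$ on the disc of half the radius. No derivative appears at the first step. At each later step, Cauchy's estimate bounds $\partial_t$ by $2j\sqrt k/R_0$. If $\eta\le R_0^{-2}$, this gives
\[
|V_j|\le C^j\,\eta R_0\Big(\frac j{R_0}+\eta R_0\Big)^{j-1}\frac{s(\pi)^j}{j!}\le\Big(\frac C{R_0}\Big)^j,\qquad j\ge1 .
\]
Choose $R_0$ large and then $\eta$ small. The series $V=\sum V_j$ converges and $|V-1|\le1/2$. By the uniqueness in Lemma \ref{lem:cauchy} we may take
\[
\Lambda=\int_0^\pi r\,dx+\log V(\pi,t_0),
\]
with the principal logarithm. Lemma \ref{lem:riccati} gives the asymptotic formula. Both $r$ and $V$ are uniform limits of iterations which are holomorphic in the data, so $\Lambda$ is holomorphic as claimed.
\end{proof}

\end{document}
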